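# A short proof of the τ² rate in hypersonic similarity for potential flow past a Lipschitz wedge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuang, Xiang and Zhang proved that scaled steady potential flow past a slender Lipschitz wedge differs from the solution of the hypersonic small-disturbance equations by $O(x\tau^2)$ in $L^1$. Their proof compares the Riemann solvers of the two systems case by case. We replace this comparison by one elementary inequality for the limit system alone. The rate can then be read off from the equations. We also correct the accompanying estimate for the horizontal velocity, and recover the $\tau^{3/2}$ rate behind a wing.

## 1. The result

Fix $\gamma>1$ and the similarity parameter $a=a_\infty>0$. For $U=(\rho,v)$ near $\underline U=(1,0)$, put

$$
B(U)=\frac{v^2}{2}+\frac{\rho^{\gamma-1}-1}{(\gamma-1)a^2},\qquad 
q_\tau(U)=\frac{-2B(U)}{1+\sqrt{1-2\tau^2B(U)}} .
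$$

The function $q_\tau$ is the scaled horizontal velocity. It is smooth in $(U,\tau)$ and satisfies Bernoulli's law

$$
q_\tau+\tfrac12\tau^2q_\tau^2=-B=q_0. \tag{1}
$$

The scaled potential flow below the wall $y=b(x)$ solves

$$
\begin{cases}
\partial_xG_\tau(U)+\partial_yF_\tau(U)=0, & x>0,\ y<b(x),\\
v=(1+\tau^2q_\tau(U))\,b'(x), & y=b(x),\\
U=U_0, & x=0,
\end{cases}
\tag{$\mathrm P_\tau$}
$$

where $G_\tau=(\rho(1+\tau^2q_\tau),\,v)$ and $F_\tau=(\rho v,\,-q_\tau)$. The small-disturbance problem is $(\mathrm P_0)$. For it, $G_0(U)=U$, and we write $F=F_0=(\rho v,B)$.

We assume that $U_0-\underline U\in L^1$, that $b$ is Lipschitz with $b(0)=0$, and that

$$
\mathrm{TV}(U_0)+|b'(0)|+\mathrm{TV}(b')\le\varepsilon . \tag{2}
$$

We take $b'$ right-continuous. States are extended by $\underline U$ beyond the wall, $\|\cdot\|$ is the norm of $L^1(\mathbb R)$ in $y$, and $\mathrm{TV}$ is taken over the fluid region.

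**Theorem 1.** *There are $\varepsilon_0,\tau_0,C>0$, depending only on $\gamma$ and $a$, with the following property. Assume (2) with $\varepsilon\le\varepsilon_0$, and let $0<\tau\le\tau_0$. Let $U^\tau$ and $U$ be solutions of $(\mathrm P_\tau)$ and $(\mathrm P_0)$ obtained by wave-front tracking. Then for every $x\ge0$,*

$$
\|U^\tau(x)-U(x)\|\le C\varepsilon\,x\,\tau^2 . \tag{3}
$$

*The horizontal velocities $u^\tau=q_\tau(U^\tau)$ and $u=q_0(U)$, with initial values $u_0^\tau=q_\tau(U_0)$ and $u_0=q_0(U_0)$, satisfy*

$$
\|(u^\tau-u)(x)-(u_0^\tau-u_0)\|\le C\varepsilon\,x\,\tau^2 . \tag{4}
$$

### Relation to the original statement

Estimate (3) is the main estimate of Kuang, Xiang and Zhang [12, Theorem 1.1]; we refer throughout to the arXiv version. Our constant is explicitly linear in $\varepsilon$. Their further assumptions $b<0$ and $b'\in L^1$ are not needed.

Their theorem also asserts the bound $Cx\tau^2$ for the triple $(\rho,u,v)$. This needs a correction, because the two horizontal velocities already differ at $x=0$. By (1),

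$$
m_\tau:=\|u_0^\tau-u_0\|=\tfrac12\tau^2\|u_0^\tau\|_{L^2}^2\le C\varepsilon\tau^2\|U_0-\underline U\|,
$$

and Theorem 1 gives

$$
m_\tau-C\varepsilon x\tau^2\ \le\ \|(\rho^\tau-\rho,\,u^\tau-u,\,v^\tau-v)(x)\|\ \le\ m_\tau+C\varepsilon x\tau^2 . \tag{5}
$$

If $m_\tau=0$, as for a uniform incoming flow, the asserted bound therefore holds for all $x$. For general data it holds for $x\ge\|U_0-\underline U\|$. It is false as $x\downarrow0$ whenever $m_\tau>0$, for example when $\rho_0=1$ and $v_0$ is a small nonzero multiple of $\mathbf 1_{(-2,-1)}$. Thus (5) is the sharp form of that assertion. The later result [8] has a factor $1+x$ at the corresponding place.

### Previous work and what is new

Convergence without a rate was proved for a straight wedge in [11]. The rate for Lipschitz wedges is due to [12]. Chen, Kuang, Xiang and Zhang obtained optimal rates for the full Euler equations [7] and for large data past a straight wedge [8].

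All three proofs of a rate compare the Riemann solvers of the two systems case by case, and I know of no simpler proof. In [12] this takes four propositions on wave strengths. These are followed by separate $L^1$ estimates for shocks, for three positions of a rarefaction front, and for non-physical fronts. The analysis is repeated near the wall and at the corners of a polygonal approximation. Finally, one passes to the limit in a family of solution operators for polygonal walls.

The new ingredient here is Lemma 2. It says that the error made by moving an *arbitrary* small jump at an *arbitrary* speed is bounded by its Rankine–Hugoniot residual plus the square of the increase of $v$. As a result:

- No wave curves, strengths or speeds of the two systems are compared.
- One inequality covers every type of front.
- Corners and reflections need no error analysis.
- Only one solution operator is used, that of $(\mathrm P_0)$ with the true wall.

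Like [12], we use Bressan's error formula [3]. It was used to compare Cauchy problems with different fluxes in [2, 6]. Measuring errors by residuals is the viewpoint of a posteriori analysis [5, 13].

## 2. Standard background

We use three standard facts. Each concerns a single system, and each is also taken from the literature in [12]. No result of [12] is used.

Constants $C$ and $O(\cdot)$ depend only on $\gamma$ and $a$. A small number $\delta>0$ is fixed in §2.3 and Lemma 2. We then choose $\varepsilon_0$ so small that $K\varepsilon_0\le\delta$, with $K\ge1$ as in §2.2. Brackets $[\,\cdot\,]$ denote jumps in the direction of increasing $y$.

### 2.1. Lax waves

With $c=\rho^{(\gamma-1)/2}/a$, the eigenvalues and eigenvectors of $DF$ satisfy

$$
\lambda_i=v+(-1)^ic,\qquad r_i=\big((-1)^i\rho/c,\ 1\big),\qquad \nabla\lambda_i\cdot r_i=\tfrac{\gamma+1}{2}\qquad(i=1,2).
$$

So $(\mathrm P_0)$ is strictly hyperbolic and genuinely nonlinear near $\underline U$. The wall is non-characteristic, since $b'$ is small and $\lambda_i$ is close to $(-1)^i/a$. The boundary condition prescribes $v/(1+\tau^2q_\tau)$. At $\tau=0$, the derivative of this quantity along the incoming eigenvector $r_1$ is $1\ne0$.

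By continuity, these properties hold for $(\mathrm P_\tau)$ on a fixed neighbourhood of $\underline U$, uniformly for $0\le\tau\le\tau_0$, with eigenvectors whose $v$-component is $1$. Hence Lax's wave curves [3, Chapter 5] can be parametrized by $v$, and

$$
[v]<0\ \text{ across admissible shocks},\qquad [v]>0\ \text{ across rarefactions}. \tag{6}
$$

### 2.2. Front-tracking solutions

We recall the output of the scheme in [1] and [3, Chapter 7]. For $0\le\tau\le\tau_0$, a front-tracking solution $U^\tau$ is a limit of piecewise constant functions $V_n$, with $V_n(x)\to U^\tau(x)$ in $L^1_{\rm loc}$ for every $x$.

Each $V_n$ is defined below a polygonal wall $b_n$ and satisfies $v=(1+\tau^2q_\tau)b_n'$ on it. It has finitely many straight fronts on bounded $x$-intervals, with uniformly bounded speeds, and $x\mapsto V_n(x)-\underline U$ is continuous in $L^1$. Moreover,

$$
b_n(0)=0,\quad |b_n'|\le\varepsilon,\quad b_n'\to b'\text{ in }L^1_{\rm loc},\quad \|V_n(0)-U_0\|\to0,\quad \mathrm{TV}(V_n(x))\le K\varepsilon .
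$$

For some $\eta_n\to0$, the fronts are of three kinds:

- admissible shocks, with speed within $\eta_n$ of the Rankine–Hugoniot speed;
- jumps of size at most $\eta_n$ along a rarefaction curve, with speed within $\eta_n$ of the characteristic speed at an endpoint;
- non-physical fronts, of total size at most $\eta_n$ at each $x$.

The smallness threshold and $K$ come from the interaction and reflection estimates. These depend only on derivative bounds and on the nondegeneracy conditions in §2.1, so they are uniform in $\tau$. Since $V_n=\underline U$ near $y=-\infty$, we also have $|V_n-\underline U|\le K\varepsilon$.

### 2.3. Well-posedness of the limit problem

The following is Colombo–Guerra [9, Theorem 2.2, items 1)–3)], after the reflection $y\mapsto-y$; see also [10]. Its hypotheses were checked in §2.1. We use it only for the fixed flux $F$, the fixed wall $b$ and the fixed boundary datum $b'$, and with $\omega=0$ in their item 2).

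*If $\delta$ and $\varepsilon_0$ are small, there are a constant $L$, domains $\mathcal D_t$, and maps $P(x,t):\mathcal D_t\to\mathcal D_x$ for $x\ge t\ge0$, with the following properties. The domain $\mathcal D_t$ contains every $W\in\underline U+L^1(-\infty,b(t))$ with $\mathrm{TV}(W)\le\delta$.*

**(A)** *$P(t,t)=\mathrm{Id}$, $P(x,t')P(t',t)=P(x,t)$, and*

$$
\|P(x,t)W-P(x',t)W'\|\le L\big(\|W-W'\|+|x-x'|\big).
$$

**(B)** *Let $W\in\mathcal D_t$ be piecewise constant with finitely many jumps. Continue it beyond the wall by the state with $v=b'(t)$ on the 1-wave curve from $W(b(t)-)$. Solve the Riemann problem at each jump for a time $s$. The result, restricted to $y<b(t+s)$, differs from $P(t+s,t)W$ by $o(s)$ in $L^1$ as $s\downarrow0$.*

Our walls are uniformly non-characteristic, so $\delta$ and $L$ depend only on $\gamma$ and $a$.

## 3. The error of a single jump

This section and the next concern only the limit system. For states $U_-,U_+$ and a speed $\lambda\in\mathbb R$, define the **defect**

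$$
d=\big|[F]-\lambda[U]\big|+\big([v]^+\big)^2,\qquad z^+=\max(z,0).
$$

Let $R(y/x)$ be the Lax solution of $U_x+F(U)_y=0$ with Riemann data $U_\pm$. Let $J(\xi)=U_-+[U]\,H(\xi-\lambda)$, where $H$ is the Heaviside function. Thus $J(y/x)$ is the same jump moved rigidly at speed $\lambda$.

**Lemma 2.** *If $\delta$ is small and $|U_\pm-\underline U|\le\delta$, then $\|R-J\|\le Cd$.*

The idea is that conservation determines the integral of $R-J$. The two waves point in independent directions, so their contributions to this integral cannot cancel.

*Proof.* Let $\Delta_i$ be the increment of $R$ across its $i$-th wave, and let $\sigma_i$ be the $v$-component of $\Delta_i$. Let $s_i$ be the speed of that wave. For a fan, take any speed in it; for a trivial wave, take the characteristic speed. By Lax's construction,

$$
\sigma_i=O(\delta),\qquad \Delta_i=\sigma_i\big(r_i(\underline U)+O(\delta)\big),\qquad s_i=(-1)^i/a+O(\delta).
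$$

All constants in this proof are independent of $\delta$. Put

$$
D=\sum_{i=1}^2|\sigma_i|\,|\lambda-s_i|,\qquad Q=\sum_{i=1}^2(\sigma_i^+)^2 .
$$

By (6), the $i$-th wave is a fan only if $\sigma_i>0$, and then its width and amplitude are $O(\sigma_i)$. Collapsing each fan to a jump at $s_i$ gives

$$
R(\xi)-J(\xi)=\sum_{i=1}^2\Delta_i\big(H(\xi-s_i)-H(\xi-\lambda)\big)+e(\xi),\qquad \|e\|\le CQ. \tag{7}
$$

Hence $\|R-J\|\le C(D+Q)$, and it remains to show that $D+Q\le Cd$.

Since $R$ is a weak solution, $\int_{-M}^MR\,d\xi=M(U_-+U_+)-[F]$ for large $M$. Also $\int_{-M}^MJ\,d\xi=M(U_-+U_+)-\lambda[U]$. Integrating (7) therefore yields

$$
\lambda[U]-[F]=\sum_{i=1}^2(\lambda-s_i)\,\sigma_i\big(r_i(\underline U)+O(\delta)\big)+O(Q).
$$

The two vectors $r_i(\underline U)+O(\delta)$ are uniformly linearly independent, so

$$
D\le C\big|[F]-\lambda[U]\big|+CQ. \tag{8}
$$

Since $s_2-s_1\ge1/a$, some index $j$ has $|\lambda-s_j|\ge1/(2a)$. For this index, $|\sigma_j|\le2aD$. The other strength equals $[v]-\sigma_j$. Consequently

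$$
Q\le2([v]^+)^2+3\sigma_j^2\le2([v]^+)^2+C\delta D. \tag{9}
$$

Insert (9) into (8) and absorb the term $C\delta D$, taking $\delta$ small. This gives $D\le Cd$, and then (9) gives $Q\le Cd$. ∎

## 4. Adding up the errors

We first recall Bressan's error formula [3, Theorem 2.9], whose proof also applies to $P$. If $t\mapsto V(t)\in\mathcal D_t$ is Lipschitz in $L^1$, then

$$
\|V(x)-P(x,0)V(0)\|\le L\int_0^x\liminf_{s\downarrow0}\frac{\|V(t+s)-P(t+s,t)V(t)\|}{s}\,dt. \tag{10}
$$

Indeed, let $\varphi(t)=\|P(x,t)V(t)-P(x,0)V(0)\|$. By (A),

$$
|\varphi(t+s)-\varphi(t)|\le L\,\|V(t+s)-P(t+s,t)V(t)\|\le L(\operatorname{Lip}V+L)\,s .
$$

So $\varphi$ is Lipschitz, and $\varphi(x)=\int_0^x\varphi'\,dt$ gives (10).

**Proposition 3.** *Let $V(t,y)$ be defined for $0\le t\le x$ and $y<b(t)$. Suppose that $V(t)-\underline U$ is continuous in $L^1$ and that $\mathrm{TV}(V(t))\le\delta$. Suppose also that $[0,x]$ splits into finitely many intervals, in the interior of each of which $V$ is constant between finitely many Lipschitz curves $y_1(t)<\dots<y_N(t)<b(t)$. Let $d_\alpha(t)$ be the defect of the jump at $y_\alpha(t)$ with speed $y_\alpha'(t)$, and let $v$ be the second component of $V$. Then*

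$$
\|V(x)-P(x,0)V(0)\|\le C\int_0^xE(t)\,dt,\qquad E(t)=\sum_\alpha d_\alpha(t)+\big|v(t,b(t)-)-b'(t)\big| .
$$

*Proof.* The assumptions make $V$ Lipschitz in $L^1$. Fix a point $t$, interior to one of the intervals, at which all the $y_\alpha$ are differentiable. Almost every $t$ is of this kind. We compare $V(t+s)$ and $P(t+s,t)V(t)$ on $y<b(t+s)$, up to errors $o(s)$ in $L^1$.

The first is obtained by moving each jump of $V(t)$ by $sy_\alpha'(t)$. By (B), the second is obtained by replacing each jump by its Riemann solution and adding one wave at the wall. For small $s$, these changes occur in disjoint intervals.

By Lemma 2 and the substitution $y=y_\alpha(t)+s\xi$, the jump at $y_\alpha$ contributes at most $Cs\,d_\alpha(t)$ to the difference. The wall wave affects an interval of length $O(s)$. Its amplitude is $O(|v(t,b(t)-)-b'(t)|)$, because $v$ parametrizes the wave curve. Thus

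$$
\|V(t+s)-P(t+s,t)V(t)\|\le CsE(t)+o(s),
$$

and (10) completes the proof. ∎

## 5. Proof of Theorem 1

Let $0\le\tau\le\tau_0$, and let $V_n$ approximate $U^\tau$ as in §2.2.

**Step 1: the defects.** By (1),

$$
G_\tau(U)=U+\tau^2(\rho q_\tau,\,0),\qquad F_\tau(U)=F(U)+\tau^2\big(0,\,\tfrac12q_\tau^2\big).
$$

So every front of $V_n$, with speed $\lambda$, satisfies

$$
\big|[F]-\lambda[U]\big|\le\big|[F_\tau]-\lambda[G_\tau]\big|+C\tau^2\,|[U]| .
$$

On physical fronts we have

$$
\big|[F_\tau]-\lambda[G_\tau]\big|+([v]^+)^2\le C\eta_n|[U]| .
$$

For a shock, this follows from the Rankine–Hugoniot relation and (6). For a rarefaction front, it holds because $|[U]|\le\eta_n$ and, along the rarefaction curve, $dF_\tau=(\lambda+O(\eta_n))\,dG_\tau$. A non-physical front trivially has $d\le C|[U]|$. Summing over all fronts, and using the boundary condition, we obtain

$$
\sum_\alpha d_\alpha\le C(\varepsilon\tau^2+\eta_n),\qquad |v-b_n'|=\tau^2|q_\tau b_n'|\le C\varepsilon\tau^2\ \text{ on the wall}. \tag{11}
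$$

**Step 2: the estimate (3).** Translate $V_n$ onto the true domain by setting

$$
\widehat V_n(x,y)=V_n\big(x,\ y+b_n(x)-b(x)\big).
$$

This leaves all states unchanged and adds $b'-b_n'$ to every speed. By (11), Proposition 3 applies to $\widehat V_n$ with $E\le C(\varepsilon\tau^2+\eta_n+|b_n'-b'|)$. Hence

$$
\|\widehat V_n(x)-P(x,0)V_n(0)\|\le Cx(\varepsilon\tau^2+\eta_n)+C\int_0^x|b_n'-b'|\,dt .
$$

Let $n\to\infty$. We have $\|\widehat V_n(x)-V_n(x)\|\le C|b_n(x)-b(x)|\to0$, and $P(x,0)V_n(0)\to P(x,0)U_0$ by (A). The $L^1$ norm is lower semicontinuous under $L^1_{\rm loc}$ convergence, so

$$
\|U^\tau(x)-P(x,0)U_0\|\le C\varepsilon x\tau^2 . \tag{12}
$$

For $\tau=0$, this says that $U(x)=P(x,0)U_0$. For $\tau>0$, it is therefore (3).

**Step 3: the estimate (4).** By (1),

$$
(u^\tau-u)(x)-(u_0^\tau-u_0)=\Big(q_\tau(U^\tau(x))-q_\tau(U(x))\Big)-\frac{\tau^2}{2}\Big(q_\tau(U(x))^2-q_\tau(U_0)^2\Big).
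$$

The first term has norm at most $C\varepsilon x\tau^2$ by (3). Since $q_\tau=O(\varepsilon)$ on the states involved, the second has norm at most $C\varepsilon\tau^2\|U(x)-U_0\|$. By (A), $\|U(x)-U_0\|\le Lx$. This proves (4). ∎

## 6. Application: the flow behind a wing

We now deduce the $\tau^{3/2}$ rate of [12, Theorem 1.2]. Let the wing be $b_-(x)\le y\le b_+(x)$ for $0\le x\le\ell$, with $b_\pm(0)=b_\pm(\ell)=0$. Suppose that $U_0-\underline U$ has compact support in $\mathbb R$, and that (2) holds for both walls with $\varepsilon$ small. Below, $C_*$ may depend on the wing and on $U_0$, but not on $x$ or $\tau$.

**Corollary 4.** *For small $\tau$ and all $x\ge\ell$, the front-tracking solutions satisfy*

$$
\|(U^\tau-U,\ u^\tau-u)(x)\|\le C_*\tau^2(1+\sqrt x).
$$

*In particular, for any fixed $M$, the error is $O(\tau^{3/2})$ uniformly on $\ell\le x\le M/\tau$.*

The constant cannot depend on total variations alone, as is stated in [12]. Indeed, a long plateau in $U_0$ makes the lower bound in (5) at $x=\ell$ arbitrarily large.

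As in [12], we use two classical facts about the Cauchy problem.

- For data in $\underline U+L^1$ of small variation, the front-tracking solutions are the trajectories of a semigroup $S^\tau$ satisfying (A) and (B) without a wall [3, Chapters 8–9]. The smallness threshold and the Lipschitz constant are uniform in $\tau$, because the bounds in §2.1 are uniform.
- If $W-\underline U$ has compact support and small variation, then $\mathrm{TV}(S^0_sW)\le C_W(1+s)^{-1/2}$. This is Liu's decay theorem for genuinely nonlinear systems [14]. It concerns Glimm solutions, which are trajectories of $S^0$ by [4].

*Proof.* Apply Theorem 1 on each side of the wing, using the symmetry $(y,v)\mapsto(-y,-v)$ for the upper side. This gives $\|U^\tau(\ell)-U(\ell)\|\le C\ell\tau^2$. Therefore

$$
\|U^\tau(x)-S^\tau_{x-\ell}U(\ell)\|\le C\ell\tau^2 .
$$

The proof of (12), with no wall and with $\varepsilon=\mathrm{TV}(W)$, gives

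$$
\|S^\tau_sW-S^0_sW\|\le C\,\mathrm{TV}(W)\,s\tau^2 .
$$

Now apply (10) to the semigroup $S^\tau$ and the curve $U(t)=S^0_{t-\ell}U(\ell)$. With the decay estimate, we get

$$
\|U(x)-S^\tau_{x-\ell}U(\ell)\|\le C\tau^2\int_\ell^x\mathrm{TV}(U(t))\,dt\le C_*\tau^2\sqrt x .
$$

This proves the bound for $U^\tau-U$. Finally, by (1),

$$
|u^\tau-u|\le C|U^\tau-U|+C\tau^2|U-\underline U|^2 .
$$

The function $|U(x)-\underline U|^2$ is at most $\mathrm{TV}(U(x))^2\le C_*/(1+x)$, and its support has length at most $C_*(1+x)$. Its integral is therefore bounded, which proves the bound for $u^\tau-u$. ∎

## References

1. D. Amadori, *Initial-boundary value problems for nonlinear systems of conservation laws*, NoDEA 4 (1997), 1–42.
2. S. Bianchini and R. M. Colombo, *On the stability of the standard Riemann semigroup*, Proc. Amer. Math. Soc. 130 (2002), 1961–1973.
3. A. Bressan, *Hyperbolic Systems of Conservation Laws: The One-Dimensional Cauchy Problem*, Oxford University Press, 2000.
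4. A. Bressan, *The unique limit of the Glimm scheme*, Arch. Rational Mech. Anal. 130 (1995), 205–230.
5. A. Bressan, M. T. Chiri and W. Shen, *A posteriori error estimates for numerical solutions to hyperbolic conservation laws*, Arch. Rational Mech. Anal. 241 (2021), 357–402.
6. G.-Q. Chen, C. Christoforou and Y. Zhang, *Dependence of entropy solutions in the large for the Euler equations on nonlinear flux functions*, Indiana Univ. Math. J. 56 (2007).
7. G.-Q. Chen, J. Kuang, W. Xiang and Y. Zhang, *Hypersonic similarity for steady compressible full Euler flows over two-dimensional Lipschitz wedges*, Adv. Math. (2024); arXiv:2304.12925.
8. G.-Q. Chen, J. Kuang, W. Xiang and Y. Zhang, *Convergence rate of the hypersonic similarity for two-dimensional steady potential flows with large data*, Nonlinearity 38 (2025), 045013; arXiv:2405.04720.
9. R. M. Colombo and G. Guerra, *On general balance laws with boundary*, J. Differential Equations 248 (2010), 1017–1043; arXiv:0810.5246.
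10. C. Donadello and A. Marson, *Stability of front tracking solutions to the initial and boundary value problem for systems of conservation laws*, NoDEA 14 (2007), 569–592.
11. J. Kuang, W. Xiang and Y. Zhang, *Hypersonic similarity for the two dimensional steady potential flow with large data*, Ann. Inst. H. Poincaré C 37 (2020), 1379–1423.
12. J. Kuang, W. Xiang and Y. Zhang, *Convergence rate of hypersonic similarity for steady potential flows over two-dimensional Lipschitz wedge*, Calc. Var. Partial Differential Equations 62 (2023); arXiv:2107.11725.
13. M. Laforest, *A posteriori error estimate for front-tracking: systems of conservation laws*, SIAM J. Math. Anal. 35 (2004), 1347–1370.
14. T.-P. Liu, *Decay to N-waves of solutions of general systems of nonlinear hyperbolic conservation laws*, Comm. Pure Appl. Math. 30 (1977), 585–610.
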